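# Geometric clusters of the Ising model on the hypercubic lattice: the percolation phase diagram beyond the Bethe solution

Claude

*Autonomous unpublished manuscript*

*The percolation phase diagram of + spin clusters in the nearest-neighbor Ising ferromagnet on $\mathbb Z^d$ is determined rigorously at all temperatures for large coordination number $z=2d$. With $K=J/T$ and $h=H/T$, the critical field is $\min\{0,(z-4)K-\frac12\ln z+\frac7{4z}\}+O(z^{-2}\ln^2z)$. Up to this error, its negative branch is the Bethe lattice field shifted by $3/(4z)$. In zero field the minority spins percolate up to $K=(\ln z-\frac7{2z})/(2z-8)+O(z^{-3}\ln^2z)$. The densities of clusters of up to $\sqrt z$ sites are shown to be proportional, with explicit errors, to those of independent site percolation with the Bethe lattice probability.*

## I. Introduction

Clusters of equal spins give one of the oldest examples of correlated percolation. Simulations in three dimensions [1] and the solution on the Bethe lattice [2] showed early on that their percolation need not occur at the Curie point. In particular, the minority spins can still percolate in the ordered phase.

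Murata [3] expressed the statistics of these clusters through an Ising–Potts partition function. With a modification of this method, Timonin [4] obtained the phase diagram and the size distribution on the Bethe lattice. The distribution is proportional to that of uncorrelated percolation with an effective probability $p(K,h)$. He suggested that this should persist on other lattices with $z\gg1$.

Rigorous results on $\mathbb Z^d$ are much coarser. For large $d$, Aizenman, Bricmont and Lebowitz [5] proved that minority spins percolate in zero field for $K$ up to $\frac12K_c\ln(cd)$, where $K_c\sim1/z$ is the Curie coupling. Jiang and Lang [6] recently proved minority percolation slightly below the Curie temperature for all $d\ge8$. In the other direction, Lebowitz and Mazel [7] excluded it for $K\ge C\ln d/d$. The contour count of Balister and Bollobás [8] lowers this bound to $(1+o(1))\ln d/d$, still four times the bound of [5]. To our knowledge, even the leading constant of the threshold has remained open.

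Here we find the whole percolation line on $\mathbb Z^d$, including its end point on the coexistence line. The precision resolves both the temperature dependence of the Bethe formula and the first correction due to loops. Section II develops a polymer method that remains valid at phase coexistence. Section III applies it to the phase diagram (Theorem 1) and the size distribution (Theorem 2). Section IV discusses the results.

## II. General method

Throughout, $d$ is large, $c$ and $C$ denote positive absolute constants, and

$$L=\ln z,\qquad \delta=L^2/z^2 .$$

Distances are $\ell^1$ distances, and $B(x,R)$ is a ball. For a finite set $S$, let $e(S)$ be the number of edges inside $S$, and let $\bar S$ consist of $S$ and its neighbors.

We use two standard counts. At most $(ez)^{n-1}$ lattice trees with $n$ sites contain a given site. Also $e(S)\le|S|\ln|S|$, because finite subgraphs of $\mathbb Z^d$ embed in hypercubes.

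### A. Lattice gas and polymers

The Gibbs weight is $\exp(K\sum_{\langle xy\rangle}s_xs_y+h\sum_xs_x)$ with $K\ge0$. Call the + sites occupied and put $\eta_x=(1+s_x)/2$. In a finite set $\Lambda$ with minus boundary conditions, the Gibbs measure is

$$\mu_\Lambda(\eta)\propto\lambda^{|\eta|}(1+w)^{e(\eta)},\qquad\lambda=e^{2h-2zK},\quad w=e^{4K}-1. \tag{1}$$

A site with $k$ occupied neighbors has conditional odds $\lambda(1+w)^k$ of being occupied. Its conditional probability is therefore at least $a=\lambda/(1+\lambda)$.

The measures $\mu_\Lambda$ increase stochastically with $\Lambda$ and $\lambda$. Their limit $\mu$ is the minus state, and we write $m$ for its magnetization. It is the only Gibbs state when $h\ne0$, and it is left-continuous in $h$ [9].

Keep each edge between occupied sites independently with probability $q=w/(1+w)$. We call the vertex sets of the resulting components *polymers*; they are a lattice version of Hill's physical clusters [10]. Let $D_x$ be the polymer of $x$, empty if $x$ is vacant.

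The joint weight has a factor $\lambda$ per occupied site and a factor $w$ per kept edge. Hence, given that $x$ is vacant or that $D_x=S$, the remaining sites have law $\mu_{\Lambda\setminus x}$ or $\mu_{\Lambda\setminus S}$, respectively. Moreover,

$$\mu_\Lambda(D_x=S)=\lambda^{|S|}\,W(S)\,\mu_\Lambda(S\text{ vacant}), \tag{2}$$

where $W(S)$ is the sum of $w^{|E|}$ over connected spanning edge sets $E$ of $S$. In particular,

$$\mu_\Lambda(|D_x|=1)\le a,\qquad\mu_\Lambda(|D_x|=2)\le z\lambda^2w. \tag{3}$$

### B. Large polymers

At coexistence a droplet costs only surface energy, so large polymers cannot be bounded by a sum over their volumes. We use Gaussian domination instead.

Let $G$ be the Green function of simple random walk. Recall that $G(0)=1+O(1/z)$ and that $G(x)\le G(0)-1$ for $x\neq0$. We also have $G(x)\le C/|x|$, uniformly in $d$. To see this, sum the coordinates within four groups of nearly equal size. The image walk on $\mathbb Z^4$ has $n$-step probabilities at most $C/n^2$, and only $n\ge|x|$ contribute to $G(x)$.

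**Lemma 1.** *Let $h\le0$, and let $S$ be finite with $\sum_{y\in S}G(x-y)\le\Gamma$ for all $x\in S$. Then $\mu(S\text{ occupied})\le e^{-Kz|S|/(2\Gamma)}$.*

*Proof.* Assume $K>0$ and $h<0$; the case $h=0$ follows by left-continuity. Gaussian domination [11] holds on even tori in any uniform field, and the torus measures converge to $\mu$. For finitely supported $g$ with zero sum it gives

$$\big\langle e^{\sum_xg_xs_x}\big\rangle\le\exp\Big[\frac1{2Kz}\sum_{x,y}g_xG(x-y)g_y\Big].$$

Take $g=t(1_S-|S|u)$, where $u$ is the uniform probability on a cube, and let the cube grow. By ergodicity and the decay of $G$,

$$\big\langle e^{t\sum_{x\in S}(s_x-m)}\big\rangle\le e^{t^2\Gamma|S|/(2Kz)}.$$

Since $m\le0$, Markov's inequality with $t=Kz/\Gamma$ proves the claim. ∎

We apply this to sparse subsets of a polymer. They are chosen by the dyadic scheme used for random interlacements by Sznitman [12] and Ráth [13].

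**Lemma 2.** *There are absolute constants $\Gamma\ge1$ and $C_1$ with the following property. Let $h\le0$, keep edges between occupied sites with any probability $q$, and put*

$$b=C_1(1+zq)\,\theta,\qquad\theta=\min\{e^{-Kz/(2\Gamma)},\ \lambda e^{4Kz}\}.$$

*Under $\mu$, the component of the origin has at least $z$ sites with probability at most $b^z$. It reaches distance $R_k=4^kz$ with probability at most $b^{2^kz}$.*

*Proof.* A 0-witness at $x$ is a $z$-site tree containing $x$. A $(k+1)$-witness at $x$ is the union of a $k$-witness at $x$ and a $k$-witness at some $y$ with $|y-x|=3R_k$. By induction, a $k$-witness at $x$ lies in $B(x,R_k)$. So the two halves of a $(k+1)$-witness are at distance at least $R_k$, and a $k$-witness consists of $2^k$ disjoint trees.

A component with at least $z$ sites contains a 0-witness at each of its sites. If the component of $x$ reaches distance $R_{k+1}$, it contains a site $y$ with $|y-x|=3R_k$, and it reaches distance $R_k$ from both $x$ and $y$. By induction, a component reaching distance $R_k$ from $x$ contains a $k$-witness at $x$.

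From any site of a witness, the sum of $G$ over the witness is at most

$$G(0)+z\,(G(0)-1)+\sum_{j\ge0}2^jz\,\frac C{R_j}\le\Gamma .$$

Lemma 1 and the bound $\lambda e^{4Kz}$ on conditional probabilities show that a $k$-witness is occupied with probability at most $\theta^{2^kz}$. All its edges are then kept with probability $q^{2^k(z-1)}$.

It remains to count witnesses. Since $|B(0,R)|\le2^d\binom{R+d}d$, we have $|B(0,R_{k+1})|\le(C4^k)^z$. The number $\omega_k$ of choices of base points satisfies $\omega_0=1$ and $\omega_{k+1}\le\omega_k^2(C4^k)^z$. Hence $\omega_k\le e^{C2^kz}$. Each tree has at most $(ez)^{z-1}$ choices, and a union bound finishes the proof. ∎

With $q=1$ the components are the + clusters. If $Kz\ge4\Gamma L$, then $b\le C/z$. Thus

$$\text{there is no infinite + cluster if }h\le0\text{ and }Kz\ge4\Gamma L. \tag{4}$$

Now return to $q=w/(1+w)$ and consider the range

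$$h\le0,\qquad Kz\le4\Gamma L,\qquad\lambda\le2/z. \tag{5}$$

Here $zq\le CL$. If $Kz\le L/8$, then $\theta\le2z^{-1/2}$; otherwise $\theta\le z^{-1/(16\Gamma)}$. So $b\le z^{-c}$, and polymers of at least $z$ sites contribute to the mean of $|D_x|$ at most

$$|B(0,R_0)|\,b^z+\sum_{k\ge0}|B(0,R_{k+1})|\,b^{2^kz}\le e^{-z}.$$

By monotonicity, this also holds for every $\mu_\Lambda$.

For $n<z$, bound $W(S)$ by choosing a spanning tree. Then (2) gives

$$\mu_\Lambda(|D_x|=n)\le(ez)^{n-1}\lambda^nw^{n-1}e^{4Kn\ln n}\le e\lambda\,(CL/z)^{n-1}.$$

Therefore, in the range (5) and for every $\Lambda$,

$$\big\langle|D_x|\,1_{\{|D_x|\ge3\}}\big\rangle_\Lambda\le C\lambda\delta+e^{-z}. \tag{6}$$

## III. Application to the hypercubic lattice

In the variables (1), the Bethe equations of state of [4] read

$$y=\lambda\Big(1+\frac{wy}{1+y}\Big)^{z-1},\qquad\frac p{1-p}=(1+w)\,y. \tag{7}$$

Here $y=e^{2[(z-1)f+h-K]}$ in the notation of [4], and the minus branch is the smallest solution. The Bethe percolation condition $(z-1)p=1$ gives

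$$h_B(K)=(z-2)K+\frac{z-1}2\ln\frac{z-2+e^{-4K}}{z-1}-\frac12\ln(z-2). \tag{8}$$

Equation (36) of [4] is printed with $1+(z-2)e^{-2K}$ in place of $z-2+e^{-4K}$; the latter is what follows from (7).

For $\mathbb Z^d$, define

$$h_*(K)=(z-4)K-\frac12\ln z+\frac7{4z}. \tag{9}$$

The corresponding activity is $\lambda_*=z^{-1}e^{-8K+7/(2z)}$.

**Theorem 1.** *There are absolute constants $C$ and $d_0$ such that, for all $d\ge d_0$, $K\ge0$ and $h\le0$, the following hold in the minus state.*

*(i) If $h\le h_*(K)-C\delta$, almost surely all + clusters are finite.*

*(ii) If $h\ge h_*(K)+C\delta$, almost surely there is an infinite + cluster.*

We prove (i) in Section III A and (ii) in Sections III B and III C.

### A. Absence of percolation

By (4) and monotonicity in $h$, we may assume (5) and $\lambda\le\lambda_*e^{-2C\delta}$. Fix a finite $\Lambda\ni0$.

To *test* a site is to reveal whether it is vacant and, if it is not, its polymer. Unrevealed sites are *fresh*. By Section II A, the fresh sites always have a law $\mu_{\Lambda'}$. So, by (3) and (6), each test yields a one-site polymer with conditional probability at most $a$. The conditional mean number of sites that it yields in larger polymers is at most

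$$\tau=2z\lambda^2w+C'\delta/z,$$

with $C'$ an absolute constant.

Test the origin, and put every occupied site found into a first-in, first-out queue. *Process* the head of the queue by testing its fresh neighbors one at a time. The processed sites form the + cluster of the origin.

Call $v$ *ordinary* if it is found as a one-site polymer while some site $x$, its parent, is being processed. Call the other queued sites *special*. For an ordinary site $v=x+\alpha$, put

$$f(v)=z-1-\#\{\beta\ne-\alpha:\ x+\beta\text{ is the parent of }x\text{ or an ordinary child of }x\text{ found before }v\}.$$

Each such $x+\beta$ is processed before $v$, which reveals $v+\beta$. Thus processing $v$ takes at most $f(v)$ tests.

Give an ordinary site the weight $f(v)+\kappa$, where $\kappa=\frac12+\frac7z$, and give a special site the weight $z+5$. We show that the total weight of the queue decreases in mean.

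Suppose that an ordinary site $x$ is processed, and write $f=f(x)$. Its number $j$ of ordinary children is dominated by a binomial variable with parameters $f$ and $a$.

The $i$-th child $v=x+\alpha$ has $f(v)=z-1-i$, unless $x-\alpha$ is the parent of $x$ or an earlier ordinary child. In that case $f(v)=z-i$. The mean number of these exceptions is at most $a+da^2\le4/z$.

The function

$$\sum_{i=1}^j(z-1-i+\kappa)=j(z-2+\kappa)-\binom j2$$

increases for $j\le z-1$. Its binomial mean is

$$fa(z-2+\kappa)-\frac{(fa)^2}2+\frac{fa^2}2\ \le\ fa(z-3+\kappa)+\frac12+\frac2z,$$

where we used $(fa)^2\ge2fa-1$. Adding the exceptions and the new special sites, the mean weight added to the queue is at most

$$fr+\frac12+\frac6z,\qquad r=a(z-3+\kappa)+(z+5)\tau. \tag{10}$$

If $r\le1$, this is smaller than the removed weight $f+\kappa$ by at least $1/z$. A special site adds mean weight at most $z[a(z-1+\kappa)+(z+5)\tau]=z(r+2a)\le z+4$. So its processing also lowers the mean weight by at least $1/z$.

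Now $r=a(z-\frac52)+2z^2\lambda^2w+O(\delta)$. At $\lambda=\lambda_*$,

$$a\big(z-\tfrac52\big)=1-8K+O(\delta),\qquad2z^2\lambda^2w=8K+O(\delta).$$

Both terms increase with $\lambda$, so $r\le1$ for $\lambda\le\lambda_*e^{-2C\delta}$ if $C$ is large enough.

The initial weight has mean at most $(z+5)(a+\tau)=O(1)$. Optional stopping therefore bounds the mean number of processed sites by $O(z)$, uniformly in $\Lambda$. This proves (i).

### B. Growth of large clusters

The hypotheses of (ii) imply $Kz\le L$. The exponents below are generous and have not been optimized.

**Lemma 3.** *Let $Kz\le L$ and $\lambda=\lambda_*e^{C\delta}$, with $C$ a sufficiently large constant. Let $\Lambda\supset B(v,2z^3)$ be finite. With $\mu_\Lambda$-probability at least $1-z^{-300}$, a + cluster of at least $z^{300}$ sites meets $B(v,21)$.*

*Proof.* We use constants $\ell=C_2L$ and

$$p_1=\frac{1+C_3\delta}{z-5/2}.$$

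The constant $C_2$ is fixed in Step 2, then $C_3$ in Step 4, and $C$ last.

*Step 1: the exploration.* Choose $N_0=z^8$ *seeds* of the form $v+1_I$, where $I\subset\{1,\dots,d\}$ and $|I|=20$, at mutual distance at least 22. A greedy choice works, since each set $I$ excludes $O(d^{10})$ of the $\binom d{20}$ sets. The seeds are declared *accepted* and form generation 0. Their spins are never revealed.

In round $t$ we process generation $t$. Processing $x$ now means testing its untested non-seed neighbors by revealing their spins only. An occupied neighbor is accepted as a child of $x$ according to an auxiliary coin. The coin is biased so that the conditional probability of acceptance is exactly $2/(3z)$ in round 0 and exactly $p_1$ afterwards.

We stop when $z^{310}$ sites have been accepted, when $z^3$ rounds are complete, or when some ball of radius 3 contains more than $\ell$ accepted sites.

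We must check that such coins exist. In round 0 this follows from $a\ge2/(3z)$. Later, a tested site $u$ has an occupied neighbor. It has at most $2\ell$ revealed neighbors, since each of these is adjacent to an accepted site at distance 2 from $u$.

The odds that $u$ is occupied equal the mean of $\lambda(1+w)^k$, conditioned on the past and on $u$ being vacant. Here $k$ counts the occupied neighbors of $u$. Under this conditioning, the unrevealed neighbors dominate independent variables of density $a$. So the odds are at least

$$\lambda(1+w)(1+aw)^{z-2\ell}\ge\lambda e^{8K-O(\delta)}. \tag{11}$$

The error constant here does not depend on $C$. Since $p_1/(1-p_1)=z^{-1}e^{7/(2z)+O(\delta)}$, these odds suffice when $C$ is large.

*Step 2: the accepted sites stay sparse.* Fix a site $u$. Let $F_j$ be the number of accepted sites at distance $j$ from $u$. At most $\sigma_j=z^{\max(j-3,0)}$ of them are seeds.

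The number $T_j$ of tests at distance $j$ from $u$ is at most $zF_{j-1}+(j+1)F_{j+1}$. Each test is accepted with probability at most $2/z$. So the exponential of the number of acceptances at distance $j$ minus $4T_j/z$ is a supermartingale. Except with probability $z^{-1000}$, at all times

$$F_j\le\sigma_j+1000L+4F_{j-1}+\frac{4(j+1)}zF_{j+1}. \tag{12}$$

We need (12) for $1\le j\le312$, and only for sites $u$ that come within distance 313 of an accepted site. There are at most $z^{624}$ such sites. For each of them, start the supermartingale when this first happens. All the required inequalities then hold except with probability $z^{-370}$.

Since $F_0\le1$, upward induction in (12) gives $F_j=O(L\sigma_j+F_{j+1}/z)$ for $j\le312$. Since $F_{313}\le\sigma_{313}$, downward induction gives $F_j=O(L\sigma_j)$. In particular $F_0+\dots+F_3\le C_2L$ for an absolute constant $C_2$. On this event the third stopping rule is never triggered.

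*Step 3: accidental contacts.* The accepted sites form a forest. Call two of them an *accidental pair* if their lattice distance is at most 2 but their forest distance exceeds 2. Let $Y$ count these pairs.

Let $\{u',u\}$ be accidental, with $u$ accepted later and with parent $x$. There are two possibilities.

- The site $u'$ is at distance 2 or 3 from $x$, and $u$ is one of the at most three neighbors of $x$ closer to $u'$. Let $Y_1$ count the pairs of this kind.
- The sites $x$ and $u'$ are adjacent and themselves form an accidental pair.

An adjacent accidental pair is always of the first kind, and it gives rise to at most $2\ell$ pairs of the second kind. Hence $Y\le(1+2\ell)Y_1$. Processing one site increases $Y_1$ by at most $3\ell$, with conditional mean at most $6\ell/z$.

Let $j_x$ be the number of children of $x$. Then $\binom{j_x}2\le z^2$, and its conditional mean is at most $z^2p_1^2/2\le\frac12+\frac3z$.

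Apply the maximal Azuma inequality and take a union bound over integers $n\in[z^8,z^{310}]$. Except with probability $e^{-z}$, the following hold for every such $n$.

- Generation 1 has at least $N_0/2$ sites.
- For every $M\le zn$ that occurs, the first $M$ tests after round 0 give at least $p_1M-n/z^2$ acceptances.
- As long as at most $n$ sites have been processed, $\sum_x\binom{j_x}2\le(\frac12+\frac4z)n$ and $Y_1\le7\ell n/z$.

*Step 4: growth.* Let $A$ consist of generations $0,\dots,t$, with $t\ge1$, and let $n_t=|A|$. For $u\notin A$, let $k_u$ count the neighbors of $u$ in $A$. Then

$$|\bar A|\ge n_t+\sum_{u\notin A}\Big[k_u-\binom{k_u}2\Big],\qquad\sum_{u\notin A}k_u=zn_t-2e(A).$$

The set $A$ contains at most $n_t$ forest edges and at most $n_t+\sum_x\binom{j_x}2$ pairs at forest distance 2. Each of the latter pairs has at most one common neighbor outside $A$. An accidental pair is either an edge or has at most two common neighbors. Therefore

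$$|\bar A|\ge(z-2)n_t-\sum_x\binom{j_x}2-2Y\ge\Big(z-\frac52-O\Big(\frac{\ell^2}z\Big)\Big)n_t. \tag{13}$$

If round $t$ is completed, exactly $|\bar A|-(z+1)N_0\le zn_t$ tests have been made after round 0. Since $n_1\ge\frac32N_0\ge p_1(z+1)N_0$, we obtain

$$n_{t+1}\ge p_1|\bar A|-n_t/z^2\ge(1+z^{-2})\,n_t,$$

provided that $C_3$ is large compared with $C_2^2$. So $z^{310}$ sites are accepted within $z^3$ rounds.

Each accepted site other than a seed is joined through occupied sites to generation 1. That generation has at most $z^9$ sites, all in $B(v,21)$. One of their + clusters thus has at least $z^{300}$ sites. ∎

### C. Joining the large clusters

We now adapt the sprinkling argument of Ajtai, Komlós and Szemerédi [14]; see also [15]. Keep $\lambda$ as in Lemma 3 and put $\lambda'=\lambda(1+z^{-2})$.

Let $\eta$ have law $\mu$, and let $\zeta$ be an independent site percolation configuration of density $\varepsilon=z^{-4}$. The minus state at activity $\lambda'$ dominates $\eta\vee\zeta$. To check this, work in finite volume and condition on $\eta\vee\zeta$ off one site, which has $k$ occupied neighbors. The site is then vacant in $\eta\vee\zeta$ with probability at least

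$$\frac{1-\varepsilon}{1+\lambda(1+w)^k}\ge\frac1{1+\lambda'(1+w)^k}.$$

Holley's criterion [16] gives the domination. It thus suffices to show that $\eta\vee\zeta$ percolates.

For $i\in\mathbb Z^2$, let $Q_i$ be adjacent cubes of side $R=z^5$, placed along the first two coordinates, and put $V=R^d$. Let $\Lambda_i$ be $Q_i$ enlarged by $2z^3$ in every direction. Then $|\Lambda_i|\le2V$.

Monotone coupling from the past [17] provides configurations $\eta^i\le\eta$ with laws $\mu_{\Lambda_i}$. Each $\eta^i$ depends only on independent variables attached to the sites of $\Lambda_i$.

Call $v\in Q_i$ *covered* if a cluster of $\eta^i$ with at least $z^{300}$ sites meets $B(v,21)$, and assign one such cluster to $v$. For adjacent $i,j$, call the edge $ij$ *good* if a single cluster of $\eta^i\vee\eta^j\vee\zeta$ in $\Lambda_i\cup\Lambda_j$ contains the assigned clusters of more than $3/4$ of the sites of $Q_i\cup Q_j$.

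We claim that $ij$ is good with probability $1-o(1)$ as $d\to\infty$. By Lemma 3 and Markov's inequality, with probability $1-o(1)$ at most $z^{-200}V$ sites of $Q_i\cup Q_j$ are uncovered. Condition on such $\eta^i$ and $\eta^j$.

If $ij$ is not good, the assigned clusters split into two classes that are not connected to each other, and each class is assigned to at least $V/5$ sites. There are at most $2^{4Vz^{-300}}$ splittings. Fix one, and let $U,U'$ be the two corresponding sets of sites.

Join every site of $U$ to every other site of $Q_i\cup Q_j$ by changing the coordinates in order. Each edge is used at most $4RV$ times. Hence at least $V/(100R)$ edges of the box leave $U$. After discarding those that touch uncovered sites, at least $Vz^{-6}$ edges join $U$ to $U'$. Among these we can choose $Vz^{-52}$ whose end points in $U$ are more than 44 apart.

Each chosen edge gives a path of at most 44 sites between clusters of different classes, and these paths are disjoint. The probability that none of them is fully occupied in $\zeta$ is at most

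$$(1-z^{-176})^{Vz^{-52}}\le\exp(-Vz^{-228}).$$

A union bound over splittings proves the claim.

The good edges form a stationary process on $\mathbb Z^2$ whose range of dependence does not depend on $d$. For large $d$ they therefore percolate almost surely [18]. Two good edges at $i$ each account for more than half of $Q_i$, so their clusters share an assigned cluster. An infinite path of good edges thus gives an infinite cluster of $\eta\vee\zeta$. Monotonicity in $h$ completes the proof of Theorem 1. ∎

### D. The phase diagram

For $K>K_c$ and $h>0$ the + spins percolate, because they already do so in the zero-field plus state [19]. Moreover $K_c\le C/z$ [11], which is far below the zero of $h_*$. Theorem 1 therefore gives the critical field at every temperature:

$$h_p(K)=\min\{0,h_*(K)\}+O(\delta). \tag{14}$$

For $Kz\le L$, expanding (8) gives $h_B=(z-4)K-\frac12\ln z+\frac1z+O(\delta)$. Along the part of the line with $h_*\le0$, we thus have

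$$h_p(K)=h_B(K)+\frac3{4z}+O\Big(\frac{\ln^2z}{z^2}\Big). \tag{15}$$

In zero field, the + spins percolate in the minus state for $K\le K_p-C\delta/z$ and do not for $K\ge K_p+C\delta/z$, where

$$K_p=\frac{\ln z-7/(2z)}{2(z-4)}. \tag{16}$$

### E. The size distribution

Let $\nu_n^+$ be the number of $n$-site + clusters per site, and let $\rho=(1+m)/2$. Let $\nu_n^{\rm site}(p)$ be the same quantity for independent site percolation on $\mathbb Z^d$. The Bethe lattice formula of [4] is

$$\nu_n^B=\rho\,\frac z{n[n(z-2)+2]}\binom{n(z-1)}{n-1}p^{n-1}(1-p)^{n(z-2)+2}.$$

**Theorem 2.** *Let $h\le0$ and $z^{-2}\le\lambda\le2/z$, and let $p$ be given by the minus branch of (7). Uniformly in $1\le n\le\sqrt z$,*

$$\nu_n^+=\frac\rho p\,\nu_n^{\rm site}(p)\,\big[1+O(n^3\delta)\big]=\nu_n^B\,\big[1+O(n^2/z)\big]. \tag{17}$$

*Proof.* The hypotheses imply $Kz\le L$, so (5) holds. Consider a site with $k$ neighbors in $\Lambda$. By (2), (3) and (6), its odds of being occupied under $\mu_\Lambda$ are

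$$\lambda+k\lambda^2w+O(\lambda\delta). \tag{18}$$

Let $S\ni0$ be connected, with $n$ sites. The + cluster of the origin equals $S$ with probability

$$\pi(S)=\lambda^ne^{4Ke(S)}\mu(\bar S\text{ vacant}).$$

Remove the sites of $\bar S$ one at a time and apply (18). The values of $k$ add up to $z|\bar S|-e(\bar S)$, and $e(\bar S)=O(znL)$. Hence

$$\ln\pi(S)=n\ln\lambda+4Ke(S)-|\bar S|\big[\ln(1+\lambda)+z\lambda^2w\big]+O(n\delta).$$

Equations (7) and (18) show that $y$ and $\rho/(1-\rho)$ both equal $\lambda[1+z\lambda w+O(\delta)]$. Therefore

$$\ln\frac p{1-p}=\ln\lambda+4K+z\lambda w+O(\delta),$$

$$-\ln(1-p)=\ln(1+\lambda)+\lambda w+z\lambda^2w+O(\lambda\delta).$$

The probability of $S$ in independent percolation is $\pi_0(S)=p^n(1-p)^{|\bar S|-n}$. Combining the last three displays gives

$$\ln\frac{\pi(S)}{(\rho/p)\,\pi_0(S)}=4K\,[e(S)-n+1]+\lambda w\,(|\bar S|-zn)+O(n\delta). \tag{19}$$

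Since $|\bar S|=zn+O(n^2)$, the second term is $O(n^2\delta)$. The first term vanishes for trees, and is otherwise at most $4Kn\ln n=o(1)$.

To count the sets $S$, take one of the $n^{n-2}$ labelled trees, place vertex 1 at the origin, and assign a lattice step to each edge. Every $S$ arises from at least $(n-1)!$ such choices. A fraction $\prod_{i=0}^{n-2}(1-i/d)$ of the choices use distinct axes. These give sets with $e(S)=n-1$, each exactly $(n-1)!$ times.

So the number of sets $S$ is

$$\frac{n^{n-2}z^{n-1}}{(n-1)!}\,\big[1+O(n^2/z)\big],$$

and all but a fraction $O(n^2/z)$ of them are trees. Each has weight $\pi_0(S)=p^ne^{-zpn}[1+O(n^2/z)]$. Summing (19) over $S$ proves the first equality in (17). Both $(\rho/p)\nu_n^{\rm site}(p)$ and $\nu_n^B$ equal

$$\rho\,\frac{n^{n-2}}{n!}(zp)^{n-1}e^{-zpn}\,\big[1+O(n^2/z)\big],$$

which proves the second. ∎

## IV. Discussion

The percolation line of the Ising model on $\mathbb Z^d$ has been located to within $O(z^{-2}\ln^2z)$ in the reduced field, uniformly in temperature. In zero field, (16) shows that the lower bound of [5] has the correct leading constant. It replaces the factor of four left by [5, 7, 8] with a relative error $O(z^{-2}\ln z)$.

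The results also give a precise form to the suggestion of [4]. By (7) and (9), along the line $h=h_*(K)\le0$ the Bethe probability is

$$p=\frac1z+\frac5{2z^2}+O\Big(\frac{\ln^2z}{z^3}\Big),$$

whatever the temperature. To this precision, that is the threshold of independent site percolation on $\mathbb Z^d$, found by Heydenreich and Matzke [20] with the lace expansion. Their result is not used in our proofs.

Thus the Ising correlations only replace the site density by the Bethe probability $p(K,h)$, both at the threshold and in the size distribution (17). This replacement is accurate to almost one more power of $1/z$ than the Bethe formulas themselves. Those fail at order $1/z$ because of the elementary squares of the lattice, which produce the shift $3/(4z)$ in (15).

The constant $d_0$ given by these proofs is very large, so they say nothing about $d=3$. We have not treated metastable states, clusters of more than $\sqrt z$ sites in (17), or critical exponents inside the window $|h-h_*|\le C\delta$.
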